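\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ee}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\A}{\mathbf A}
\newcommand{\cS}{\mathcal S}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sX}{\mathsf X}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bm}{\bar m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\renewcommand{\div}{\operatorname{div}}

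\title[The sharp-interface limit through singularities]{The sharp-interface limit of vector- and matrix-valued Allen--Cahn equations through singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Keller--Rubinstein--Sternberg problem after the interface has become singular. For an arbitrary potential with two nondegenerate manifold wells, we prove that the modulated-energy estimate persists, with no loss in the rate, through all singularities of mean curvature flow modelled on $\Sp^k\times\R^{d-1-k}$ with $k\ge2$. The singularities may be degenerate and need not be isolated. It follows that well-prepared solutions converge, globally in time, to harmonic-map heat flows which satisfy the minimal-pair condition on the interface. For the matrix-valued equation, the weak transmission identities hold across the singular set. The restriction on $k$ is sharp: the bulk energy bound can fail after a singularity with $k=1$. The proof rests on a Liouville theorem for the modulated energy over ancient mean curvature flows.
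\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}

Consider the Allen--Cahn system
\begin{equation}\label{AC}
\p_tU_\ee=\Delta U_\ee-\ee^{-2}DF(U_\ee),\qquad U_\ee:\Omega\times(0,T)\to\R^\ell .
\end{equation}
In the scalar case, the transition layers converge to mean curvature flow for all time, whatever singularities occur \cite{ESS,Ilm}. These results depend on the comparison principle or on Modica-type bounds for the discrepancy. General systems have neither.

Suppose that $F$ vanishes on two disjoint manifolds $N^\pm$. Rubinstein, Sternberg and Keller \cite{RSK1,RSK2} predicted that the interface $\Gamma_t$ still moves by mean curvature, and that $U_\ee$ tends on its two sides to harmonic-map heat flows $U_\pm$ into $N^\pm$. The traces of $U_\pm$ should form a minimal pair, a condition found in the static problem by Lin, Pan and Wang \cite{LPW}. A central example is the Saint Venant--Kirchhoff potential
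\begin{equation}\label{SVK}
F(\A)=\tfrac14\|\A\A^\top-\mathbf I\|^2,\qquad \A\in\R^{n\times n},
\end{equation}
whose wells are the two components $\mathbb O_n^\pm$ of the orthogonal group. Here the limiting system is completed by the transmission condition $\p_\nu\A_+=\p_\nu\A_-$.

Fei, Lin, Wang and Zhang \cite{FLWZ} justified the limit for \eqref{SVK} by matched asymptotics; see \cite{DW} for spherical wells. The modulated energy of Fischer, Laux and Simon \cite{FLS} was applied to liquid crystals in \cite{LL}, and by Liu \cite{Liu} to potentials depending only on the distance to the wells. X.~Wang \cite{Wang} combined it with two commutator identities to obtain the full limiting system for \eqref{SVK}. Local well-posedness of the limiting system is studied in \cite{Wang2}. All these works assume that $\Gamma_t$ is smooth, although every closed interface becomes singular in finite time.

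Beyond that time much less is known for systems. The convergence theorem of Laux and Simon \cite{LS} assumes convergence of the energies. Laux and Takasao \cite{LT} obtain a Brakke flow for a particular multiphase system. The general planar theory for point wells \cite{Be,DFWW} leaves a possible defect in the equipartition of energy. At the sharp-interface level, Fischer, Hensel, Marveggio and Moser \cite{FHMM} carried the relative-entropy method past the disappearance of a circle.

The obstacle for the modulated energy is that its Gronwall constant is the supremum of the squared curvature, which is not integrable up to a singular time. Manifold wells add a second difficulty. The bulk maps carry only a fraction $O(\ee)$ of the energy, so any loss in the rate destroys their compactness. In this paper we prove an estimate with no loss, for general potentials. The main ingredients are the following.

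\begin{itemize}[leftmargin=2em]
\item \emph{A scale-adapted modulated energy.} We localize the functional of \cite{FLS} at the regularity scale $R$ of the flow and measure it in a weighted norm. As in \cite{Sim}, a blow-up argument reduces the estimate to a Liouville theorem. The underlying ancient flows are those classified by Bamler and Lai \cite{BL1,BL2}.
\item \emph{Control of the normal stress.} One term in the energy identity is linear in the error. We bound it in the blow-up limit, using a version of De Giorgi's harmonic approximation when the error is small. This takes the place of Modica's inequality.
\item \emph{Three weights.} On cylinders we use a backward heat kernel, as in \cite{Hui,CS}. On translators we use an exponential weight, as for travelling waves \cite{FM}, with a smaller exponent that produces a strict gain. After extinction we use the fact that the stress tensor cannot concentrate in codimension three; compare \cite{AS}.
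\end{itemize}

\subsection{Main results}

Let $d\ge3$ and let $\Omega\subset\R^d$ be a smooth bounded domain. We assume that $F\in C^\infty(\R^\ell;[0,\infty))$ satisfies:
\begin{enumerate}[label=(F\arabic*)]
\item $F^{-1}(0)=N^+\cup N^-$, where $N^\pm$ are disjoint closed connected submanifolds, possibly points, and $D^2F$ is positive definite on their normal spaces;
\item $DF(y)\cdot y\ge0$ for large $|y|$.
\end{enumerate}
We solve \eqref{AC} with a smooth time-independent Dirichlet datum taking values in $N^-$, and with compatible initial data $U_{\ee,0}\in H^1$ such that $|U_{\ee,0}|\le M$. By (F2), $U_\ee$ is bounded independently of $\ee$.

Let $\Gamma\subset\Omega\times[0,\infty)$ be the support of a unit-regular integral Brakke flow which starts smoothly from a closed embedded hypersurface $\Gamma_0$. We assume that $\Gamma$ is the common boundary of two relatively open sets $\Omega^\pm$ which partition its complement in $\overline\Omega\times[0,\infty)$, with $\p\Omega$ on the side of $\Omega^-$. Time slices carry a subscript $t$, and $\chi$ is the indicator function of $\Omega^+$. Let $\cS\subset\Gamma$ be the space-time singular set. Our hypothesis is:
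\begin{enumerate}[label=(S)]
\item at every point of $\cS$, a tangent flow is a multiplicity-one shrinking cylinder $\Sp^k\times\R^{d-1-k}$ with $2\le k\le d-1$.
\end{enumerate}
The time $T<\infty$ is arbitrary and may exceed the extinction time.

Let $\sigma$ be the surface tension and $\Psi$ the quasi-distance function of Section~\ref{sec:quasi}, and put $\psi_\ee=\Psi(U_\ee)$. In Section~\ref{sec:energy} we construct a defining function $h$ of $\Gamma$, an extension $\xi$ of its unit normal, and a continuous scale $R\ge0$ which vanishes exactly on $\cS$. The modulated energy density and its initial integral are
\begin{equation}\label{m}
m_\ee=\frac\ee2|\nabla U_\ee|^2+\frac1\ee F(U_\ee)-\xi\cdot\nabla\psi_\ee+\frac{|h|}{R^3}|\psi_\ee-\sigma\chi|\ge0,
\qquad E_\ee=\int_\Omega m_\ee(x,0)\dd x .
\end{equation}

\begin{theorem}[Stability through singularities]\label{thm:stab}
Assume \textup{(F1)}, \textup{(F2)} and \textup{(S)}, and let $\theta\in(5,6)$. There are $c,C>0$, depending only on $F,M,\Omega,\Gamma,T,\theta$, such that for all $\ee\in(0,1)$ and all $(x,t)\in(\overline\Omega\times[0,T])\setminus\cS$,
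\begin{equation}\label{main}
\int_{\Omega\cap B_{cR(x,t)}(x)}m_\ee(\cdot,t)\le C\,R(x,t)^{d-\theta}\,(E_\ee+\ee^2).
\end{equation}
Moreover,
\begin{equation}\label{L1}
\sup_{0\le t\le T}\|\psi_\ee(\cdot,t)-\sigma\chi(\cdot,t)\|_{L^1(\Omega)}\le C(E_\ee+\ee^2)^{1/2}.
\end{equation}
\end{theorem}

\begin{theorem}[Global sharp-interface limit]\label{thm:limit}
Assume in addition that $E_\ee\le C_0\ee$ and $U_{\ee,0}\to U_0$ in $L^2$. Along a subsequence, $U_\ee\rightharpoonup U_\pm$ in $H^1_{\rm loc}(\Omega^\pm\cap\{t<T\})$. The maps $U_\pm$ take values in $N^\pm$ and attain the initial and boundary data. Outside any neighbourhood of $\cS$, they satisfy $\nabla U_\pm\in L^\infty_tL^2_x$ and $\p_tU_\pm\in L^2$ up to $\Gamma$. Furthermore:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $U_\pm$ is a weak harmonic-map heat flow into $N^\pm$.
\item The traces $(U_+,U_-)$ form a minimal pair at almost every point of $\Gamma\setminus\cS$ with $t<T$.
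\item Let $\sX$ be a skew-symmetric linear map of $\R^\ell$ with $DF(y)\cdot\sX y=0$ for all $y$. The currents $\p_tU_\pm\cdot\sX U_\pm$ and $\p_iU_\pm\cdot\sX U_\pm$ are integrable, and for every $\zeta\in C_c^\infty(\Omega\times(0,T))$,
\begin{equation}\label{noether}
\sum_\pm\iint_{\Omega^\pm}\Big((\p_tU_\pm\cdot\sX U_\pm)\,\zeta+\sum_{i=1}^d(\p_iU_\pm\cdot\sX U_\pm)\,\p_i\zeta\Big)\dd x\dd t=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $F$ be given by \eqref{SVK} with $n\ge2$, and let $d\ge3$. There are a mean convex flow $\Gamma$ in a ball, all of whose singularities are of type $\Sp^1\times\R^{d-2}$, and bounded, $L^2$-convergent initial data with $E_\ee\le C_0\ee$, with the following property. If $T$ exceeds the extinction time, there is no sequence $\ee\downarrow0$ along which
\begin{equation}\label{bulk}
\iint_K\big(|\p_tU_\ee|^2+|\nabla U_\ee|^2+\ee^{-2}F(U_\ee)\big)\le C_K
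\end{equation}
for every compact $K\subset\Omega^-\cap\{t\le T\}$.
\end{theorem}

\begin{remark}
We comment on the scope of these results.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item \emph{Admissible interfaces.} Hypothesis (S) holds for all time if the $d-2$ smallest principal curvatures of $\Gamma_0$ have positive sum \cite{Whi1,Whi2,HK}. This includes all two-convex hypersurfaces when $d\ge4$, and all connected hypersurfaces of positive scalar curvature. However, (S) requires no global convexity. It allows every generic singularity model of \cite{CM1} except $\Sp^1\times\R^{d-2}$.
\item \emph{The matrix-valued equation.} For \eqref{SVK}, take $\sX$ to be left or right multiplication by a skew-symmetric matrix. Then \eqref{noether} gives the two weak transmission identities of \cite{Wang}. The limiting system obtained there therefore holds globally in time, with test functions that need not vanish on $\cS$.
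\item \emph{What is not proved.} For $d=3$, (S) allows only spherical singularities. Theorem~\ref{thm:sharp} shows that the bulk estimate is false for $k=1$, but we do not decide whether the interface law alone survives. For potentials without symmetry we claim no transmission condition.
\end{enumerate}
\end{remark}

\section{Preliminaries}

\subsection{Minimal connections and the quasi-distance function}\label{sec:quasi}

Let $d^\pm$ be the distance to $N^\pm$ for the length $\int\sqrt{2F(\gamma)}\,|\gamma'|$, and let $\sigma=\min_{N^+}d^->0$.

\begin{definition}
A pair $(p_+,p_-)\in N^+\times N^-$ is \emph{minimal} if there is a curve $\gamma\in H^1_{\rm loc}(\R;\R^\ell)$ with $\gamma(\pm\infty)=p_\pm$ and $\int_\R(\frac12|\gamma'|^2+F(\gamma))=\sigma$.
\end{definition}

As in \cite{Liu,Wang}, we truncate halfway and set
\[
\Psi=\min\{d^-,\sigma/2\}+\sigma/2-\min\{d^+,\sigma/2\}.
\]
Since $d^++d^-\ge\sigma$, the local Lipschitz constant of $\Psi$ is at most $\sqrt{2F}$. By (F1), both $d^\pm$ and $F$ are comparable to $\dist(\cdot,N^\pm)^2$ near $N^\pm$. Hence, on bounded sets,
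\begin{equation}\label{comp}
cF\le\Psi(\sigma-\Psi)\le CF .
\end{equation}
The following form of the chain rule makes it unnecessary to mollify $\Psi$.

\begin{lemma}\label{lem:chain}
Let $U(x,t)$ be smooth and $\psi=\Psi(U)$. There is a measurable map $g$ with $|g|\le\sqrt{2F(U)}$ such that, almost everywhere, $\p_V\psi=g\cdot\p_VU$ for all space-time directions $V$. Given $\sX$ as in Theorem~\ref{thm:limit}, one can also arrange that $g\cdot\sX U=0$.
\end{lemma}

\begin{proof}
Where $\psi$ is differentiable, $|\p_V\psi|\le\sqrt{2F(U)}\,|\p_VU|$. Thus $\p_VU\mapsto\p_V\psi$ is a linear functional on the range of $DU$, and we let $g$ represent it. The rotations $e^{s\sX}$ preserve $F$ and $N^\pm$, hence $\Psi$. So the inequality still holds with $\p_VU$ replaced by its projection onto $(\sX U)^\perp$, which gives the last claim.
\end{proof}

\subsection{Cylindrical singularities}

A \emph{model} is an ancient unit-regular integral Brakke flow in $\R^d$ whose tangent flow at $-\infty$ is a multiplicity-one $\Sp^k\times\R^{d-1-k}$ with $k\ge2$. We use the following results from \cite[\S\S1.2--1.3]{BL2} and \cite[\S1.3]{BL1}.

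\begin{theorem}[Bamler--Lai]\label{thm:BL}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every model is convex and noncollapsed. It is the product of some $\R^l$ with a strictly convex factor. This factor is a sphere, an ancient oval, or an entire graphical translator (a bowl or a flying wing). Every sequence of models subconverges to a model, a plane, or the empty flow.
\item Near a point as in \textup{(S)}, $\Gamma$ is the graph $\{t=u(x)\}$ of a continuous function. At regular points $u$ is smooth and the mean curvature vector is $\nabla u/|\nabla u|^2$. Every nonflat, nonempty limit flow at the singular point is a model. At nearby regular points the flow is smoothly close to a model at the scale $1/H$, where $H$ is the mean curvature.
\item Each model has a matrix invariant $\mathsf Q$. A nonflat, nonempty limit of translates of a model has the same $k$ and the same $\mathsf Q$. For a translator, the nullity of $\mathsf Q$ is $l+1$.
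\end{enumerate}
\end{theorem}

We call a model a \emph{cylinder}, an \emph{oval} or a \emph{translator} according to its factor, and say that it has $l$ \emph{lines}. Always $l\le d-3$. We identify a model with its arrival time $u:\R^d\to\R$. For any arrival time we write
\[
p=|\nabla u|,\qquad \nu=\nabla u/p,\qquad H=-\div\nu=1/p .
\]
The second fundamental form of the level sets is $\II$, and $\kappa$ is its largest eigenvalue divided by $H$.

\begin{lemma}\label{lem:geo}
Let $u$ be a model or a local arrival time near a point of $\cS$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $u\in C^{1,1}$, the singular points are given by $p=0$, and $|\nabla^iu|\le C_ip^{2-i}$ elsewhere, for $i\ge2$. Suppose $p(x_j)\le Cr_j$, with $r_j\to0$ in the local case. Then $r_j^{-2}(u(x_j+r_j\,\cdot)-u(x_j))$ subconverges to a model in $C^1_{\rm loc}$, and smoothly away from its critical points.
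\item In the local case, $\{p\le r\}$ can be covered by $Cr^{5/2-d}$ balls of radius $r$.
\item On a translator, $\kappa<1/2$. For each $H_0>0$, the part $\{H\ge H_0\}$ of a time slice is compact modulo $\R^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Closeness to models gives $|\nabla^i\II|\le C_iH^{i+1}$, and these are the stated bounds on $u$. Also $H\to\infty$ at singular points. At such a point $x_0$, the cylindrical tangent flow gives $u(x)-u(x_0)=O(|x-x_0|^2)$. So $\nabla u$ is continuous and has bounded derivative where it is nonzero, and hence is Lipschitz; compare \cite{CM2}. The rescaled functions therefore subconverge. The graph of the limit is the support of a limit flow which is neither empty nor a static plane.

(ii) The critical set of a model is empty or an affine space of dimension at most $d-3$. Fix a small $\lambda>0$. By (i) and compactness, there is $\delta>0$ such that, for all small $r$, the set $\{p\le\delta r\}\cap B_r(x)$ lies within distance $\lambda r$ of such a space. It is then covered by $C\lambda^{3-d}\le\lambda^{5/2-d}$ balls of radius $\lambda r$. Iteration gives the claim.

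(iii) The tensor $\II$ has rank at least $2$ on every model, and at least $3$ on translators. By compactness, the supremum $\kappa_*$ of $\kappa$ over all models is attained. On a model attaining it, the tensor $Z=\kappa_*H\,\mathrm{Id}-\II\ge0$ has a null vector and solves $(\nabla_t-\Delta)Z=|\II|^2Z$. By the strong maximum principle \cite{Ham}, its kernel at earlier times is a nontrivial parallel distribution. The mixed sectional curvatures of a parallel splitting vanish, so $\II=0$ on the orthogonal complement by the Gauss equation. Thus $\kappa_*=1/\operatorname{rank}\II\le1/2$, and the value $1/2$ cannot occur on a translator.

Suppose that points of $\{H\ge H_0\}$ diverge modulo $\R^l$. Recentring at them gives a nonflat translator, which has an additional line by convexity. This contradicts Theorem~\ref{thm:BL}(c).
\end{proof}

\section{The modulated energy}\label{sec:energy}

We drop the index $\ee$. With $g$ from Lemma~\ref{lem:chain}, put
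\[
q_0=\sqrt\ee\,\p_tU,\quad q_i=\sqrt\ee\,\p_iU,\quad G=g/\sqrt\ee,\quad e=\tfrac12|q|^2+F(U)/\ee,\quad \sT_{ij}=e\,\delta_{ij}-q_i\cdot q_j .
\]
Here $q=(q_1,\dots,q_d)$. For a smooth field $\xi$ with $|\xi|\le1$, define
\[
w_0=q_0-(\div\xi)G,\quad w_i=q_i-\xi_iG,\quad \mu=e-\xi\cdot\nabla\psi,\quad \sS_{ij}=\mu\,\delta_{ij}-w_i\cdot w_j .
\]
We write $w=(w_1,\dots,w_d)$, $w_V=\sum V_iw_i$ and $q_V=\sum V_iq_i$. Since $\p_i\psi=G\cdot q_i$ and $|G|^2\le2F/\ee$,
\begin{equation}\label{coer}
\mu\ge\tfrac12|w|^2,\qquad \mu\ge(1-|\xi|)e,\qquad |\nabla\psi|\le e,\qquad -e\,\mathrm{Id}\le\sT\le e\,\mathrm{Id}.
\end{equation}
Expanding $q_i\cdot q_j$ gives
\begin{equation}\label{TS}
\sT_{ij}=\sS_{ij}-\xi_i\,G\cdot w_j+(\xi\cdot\nabla\psi\,\delta_{ij}-\xi_j\p_i\psi).
\end{equation}
The next lemma is an exact weighted form of the computation in \cite{FLS}.

\begin{lemma}[Weighted identity]\label{lem:id}
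In the sense of distributions,
\begin{equation}\label{mom}
\p_j(\sS_{ij}-\xi_i\,G\cdot w_j)=-w_0\cdot q_i-\p_i\xi\cdot\nabla\psi .
\end{equation}
Let $Y$ be a smooth vector field and $\phi$ a smooth function with $\phi Y=0$ near $\p\Omega$. Set
\[
D_t=\p_t+Y\cdot\nabla,\quad z=q_0+q_Y,\quad b=Y\cdot\xi+\div\xi,\quad L=D_t\xi+(\nabla Y)^\top\xi .
\]
Then
\begin{equation}\label{id}
\frac{\mathrm d}{\mathrm dt}\int\phi\mu=\int(D_t\phi)\mu+\phi\,\nabla Y:\sS-\phi|z|^2+z\cdot w_{\phi Y-\nabla\phi}+\phi\,\mathcal R,
\end{equation}
where $\mathcal R=G\cdot(bz-w_L)-\frac12|G|^2D_t|\xi|^2$.
\end{lemma}

\begin{proof}
Equation \eqref{AC} gives $\p_j\sT_{ij}=-q_0\cdot q_i$ and $\p_te=\p_i(q_0\cdot q_i)-|q_0|^2$. The last bracket in \eqref{TS} has divergence $\p_i\xi\cdot\nabla\psi-(\div\xi)\p_i\psi$, which proves \eqref{mom}. Similarly,
\[
\p_t\mu=\p_i(q_0\cdot w_i)-q_0\cdot w_0-\p_t\xi\cdot\nabla\psi .
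\]
Test this with $\phi$, using $q_0=0$ on $\p\Omega$, and test \eqref{mom} with $\phi Y$. Combining the two, the left side of \eqref{id} is the integral of
\[
(D_t\phi)\mu+\phi\nabla Y:\sS-z\cdot(w_{\nabla\phi}+\phi w_0)-\phi\,D_t\xi\cdot\nabla\psi-\phi\,G\cdot w_{(\nabla Y)^\top\xi}.
\]
Now substitute $w_0=z-w_Y-bG$ and $\p_i\psi=G\cdot w_i+\xi_i|G|^2$.
\end{proof}

For $\phi>0$ we shall often use
\begin{equation}\label{young}
-\phi|z|^2+z\cdot w_{\phi Y-\nabla\phi}\le\tfrac14\phi\,|w_{Y-\nabla\log\phi}|^2 .
\end{equation}

We now construct the objects in \eqref{m}. Near $\cS$ let $h=\pm(u-t)$, with the sign making $h>0$ in $\Omega^+$. These local definitions agree, since $|h|$ is the distance to $\Gamma$ in the time direction. By a partition of unity, extend $h$ to a $C^{1,1}$ function with $\pm h>0$ in $\Omega^\pm$, $\nabla h\ne0$ on $\Gamma\setminus\cS$, and $h=-1$ near $\p\Omega$. After a small mollification away from $\Gamma$, it is smooth near $\{|h|\le|\nabla h|^2\}\setminus\cS$.

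Fix an even $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=1$ and $0\le\varphi(s)\le1-s^2/2$ for $|s|<1$. Define
\begin{gather*}
R^2=|\nabla h|^2+|h|,\qquad \nu=\frac{\nabla h}{|\nabla h|},\qquad \xi=\varphi\Big(\frac h{|\nabla h|^2}\Big)\nu,\\
B_0=-\frac{\p_th}{|\nabla h|}\,\nu,\qquad B=\varphi\Big(\frac h{|\nabla h|^2}\Big)\Big(B_0-\frac h{|\nabla h|}(\nu\cdot\p_\nu B_0)\,\nu\Big).
\end{gather*}
On a model we use the same formulas with $h=u-t$. Unless stated otherwise, we use this $\xi$ and $Y=B$. With $v=\psi-\sigma\chi$ we have $m=\mu-hv/R^3$, and \eqref{coer} gives
\begin{equation}\label{height}
h^2e\le CR^4\mu .
\end{equation}
Where $\nu$ is defined we also put $\eta=e-\nu\cdot\nabla\psi$, so that $0\le\eta\le2\mu$.

Since $|\nabla R|+|\p_tR^2|\le C$, we can fix $c>0$ so small that, for $X=(x,t)$, the function $R$ is comparable to $R(X)$ on the \emph{cell}
\[
P(X)=B_{cR(X)}(x)\times(t-c^2R(X)^2,t)
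\]
and on the doubled cell. Cells are always intersected with the domain. Fix $\theta\in(5,6)$. For a space-time measure $\lambda\ge0$ let
\[
\|\lambda\|_\tau=\sup\big\{R(X)^{\theta-d-2}\lambda(P(X)):\ t\le\tau,\ R(X)>0\big\}.
\]

\begin{proposition}[Local modulated-energy inequality]\label{prop:local}
For $\phi\ge0$ supported in $\{R>0\}$,
\begin{equation}\label{crude}
\frac{\mathrm d}{\mathrm dt}\int\phi m+\frac18\int\phi|z|^2\le\int\Big(\p_t\phi+\frac34\frac{|\nabla\phi|^2}\phi+\frac{C\phi}{R^2}\Big)m .
\end{equation}
If $W>0$ and $D\ge0$ satisfy $\p_tW+\frac78|\nabla W|^2/W\le-DW$, then
\begin{equation}\label{local}
\sup_{t'}\int_{P(X)_{t'}}Wm+\iint_{P(X)}W(Dm+|z|^2)\le CR(X)^{d-\theta}\|Wm\|_t .
\end{equation}
If the doubled cell reaches the initial time, $C\int Wm(\cdot,0)$ must be added on the right. In that case $R(X)$ is bounded below.
\end{proposition}

\begin{proof}
On $\Gamma\setminus\cS$ we have $D_th=0$, and $b=0$ by the law of motion. Differentiating $D_th=0$ along $\Gamma_t$ shows that $L$ is normal there. Since $L\cdot\nu=\nu\cdot\p_\nu B=0$, also $L=0$. The scale-invariant bounds of Lemma~\ref{lem:geo}(i) and Taylor's formula now give
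\[
R|B|+R^2|\nabla B|\le C,\qquad |D_th|+R|b|+R^2|L|\le\frac{C|h|}{R^2},\qquad \big|D_t|\xi|^2\big|\le\frac{Ch^2}{R^6}.
\]
The function $hv/R^3$ is locally Lipschitz, and $D_tv=G\cdot z$ off $\Gamma$. By \eqref{height},
\[
|\mathcal R|+|D_t(hv/R^3)|\le C\sqrt m\,|z|/R+Cm/R^2 .
\]
Insert these bounds in \eqref{id}, together with
\[
|z\cdot w_{\nabla\phi}|\le\tfrac34\phi|z|^2+\tfrac23m|\nabla\phi|^2/\phi,\qquad |B\cdot\nabla\phi|\le\tfrac1{12}|\nabla\phi|^2/\phi+C\phi/R^2 .
\]
Young's inequality gives \eqref{crude}. For \eqref{local}, take $\phi=W\zeta^2$ with $\zeta$ a cut-off for the doubled cell.
\end{proof}

We also need an estimate away from the interface. Suppose that $\int_{\mathcal B}m(\cdot,t)\le a$ on a ball $\mathcal B$ where $|h|$ is bounded below. Then $\|v\|_{W^{1,1}(\mathcal B)}\le Ca$. By \eqref{comp}, $|v|\le C\ee e$ where $|v|\le\sigma/2$. The Sobolev inequality bounds the measure of the remaining set. Thus
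\begin{equation}\label{away}
\int_{\mathcal B}|v|\le C\big(\ee a+a^{d/(d-1)}\big).
\end{equation}

\section{Blow-up limits}

To \emph{rescale at $(x_0,t_0)$ by $r$} is to use the variables $((x-x_0)/r,(t-t_0)/r^2)$ and to replace $\ee,h,R,m$ by $\ee/r,\,h/r^2,\,R/r,\,rm$. The identities and inequalities \eqref{coer}--\eqref{local} are unchanged by this operation.

Take solutions of \eqref{AC} and rescale them at points $X_j$ by $r_j\to0$, where $R(X_j)\le Cr_j$. Denote the rescaled objects by $\ee_j,h_j,m_j$, and so on. After passing to a subsequence and possibly exchanging the wells, $h_j=u_j-t$, where $u_j$ converges to a model $u$.

\begin{definition}\label{def:limit}
Let $a_j>0$ satisfy $a_j\to a\in[0,\infty]$, and assume $\ee_j\to0$ and $\ee_j^2/a_j\to0$. Suppose that $m_j/a_j$ converges weakly on $\{R>0,\ t<\tau\}$ to a Radon measure $\bm$ with $\|\bm\|_\tau<\infty$. We then call $\bm$ a \emph{blow-up limit on $u$ with amplitude $a$}.
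\end{definition}

By \eqref{crude}, $m_j/a_j$ is locally bounded in $L^\infty_tL^1_x$, and $|z_j|^2/a_j$ is locally bounded in $L^1$. Hence $\bm=\bm_t\dd t$, and $\bm$ satisfies \eqref{crude} and \eqref{local} with the $z$ terms omitted. In particular $\bm_t$ grows at most polynomially where $R$ is bounded below, so exponentially decaying weights are admissible.

By a diagonal argument, blow-up limits are closed under the following operation: rescale $\bm$ at points $X_i$ by $R(X_i)$, divide by constants $c_i>0$, and take a weak limit of finite norm on some $\{t<\tau'\}$. The new amplitude is $\lim ac_i$.

Pass to a subsequence so that $\eta_j/a_j\rightharpoonup\bar\eta\le2\bm$ on $\{p>0\}$.

\begin{proposition}[Normal stress]\label{prop:stress}
Let $u$ be a translator, or a cylinder with $\tau\le\max u$. On $\{p>0,\ t<\tau\}$, the functions $\sT_j(\nu_j,\nu_j)/a_j$ are locally bounded in the dual of $C^1_c$. Let $\bar\sT$ be any limit of them.
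\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a\in\{0,\infty\}$, then $h_jv_j/a_j\to0$ in $L^1_{\rm loc}(\{t<\tau\})$, and $e_j/a_j\rightharpoonup\bm$ on $\{h\neq0\}$. On $\{p>0\}$ we have $\bar\eta=\bm$ and $|\bar\sT|\le\bar\eta$.
\item If $0<a<\infty$, then $\bar\sT\le2\bar\eta$. A subsequence of $\psi_j$ converges in $L^1_{\rm loc}$ to a $BV$ function with values in $\{0,\sigma\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $a=\infty$, then $\psi_j/a_j\to0$ uniformly. All terms linear in $\psi_j$ disappear in the limit, and the claims follow from \eqref{coer}.

In Steps 1--4 we assume $a=0$. We omit the index $j$ except on $a_j$, and all estimates are local. We take $w,w_0,\sS$ with respect to the unit field $\xi=\nu$. Since $B=H\nu+O(|h|)$, we have $|w_0|\le|z|+C|w|+C|h||G|$. Therefore
\begin{equation}\label{Oa}
\iint\big(\eta+|w|^2+|w_0|^2+h^2e+|hv|\big)\le Ca_j .
\end{equation}

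\smallskip\noindent\emph{Step 1. The normal momentum balance.}
Testing \eqref{mom} with $\phi\nu$ gives
\begin{equation}\label{normal}
\iint G\cdot\big(w_{\nabla\phi}+\phi\,w_0+\phi\,w_{\p_\nu\nu}\big)=\iint\nabla(\phi\nu):\sS-\phi\,w_0\cdot w_\nu .
\end{equation}
By \eqref{TS}, $\sT(\nu,\nu)=\sS(\nu,\nu)-G\cdot w_\nu$. Choose $\phi=\beta(h)\zeta/p$. The terms containing $\beta'$ combine to $\beta'\zeta\,\sT(\nu,\nu)$, so \eqref{Oa} yields
\begin{equation}\label{Tnn}
\Big|\iint\beta'(h)\,\zeta\,\sT(\nu,\nu)\Big|\le C\|\zeta\|_{C^1}\,a_j^{1/2}\Big(\iint_{\spt\zeta}\beta(h)^2e\Big)^{1/2}.
\end{equation}
With $\beta(h)=h$, this shows that $\sT(\nu,\nu)$ and $G\cdot w_\nu$ are $O(a_j)$ in the dual of $C^1_c$.

Let $\nabla^\top$ be the gradient along the level sets of $u$. We have
\[
G\cdot w=\nabla^\top\psi+(G\cdot w_\nu)\nu,\quad G\cdot w_0=\p_t\psi+H\p_\nu\psi-H\,G\cdot w_\nu,\quad \p_\nu\nu=-\nabla^\top\log H .
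\]
Hence \eqref{normal} says that $\mathcal L\psi=O(a_j)$ in distributions, where
\[
\mathcal L=\p_t+H\p_\nu-\Delta^\top-2\nabla^\top\log H\cdot\nabla^\top
\]
and $\Delta^\top$ is the Laplacian of the level sets. This operator differentiates only along $\{h=\text{const}\}$. Thus $\mathcal L\chi=0$, and $\mathcal Lv=O(a_j)$.

\smallskip\noindent\emph{Step 2. The displacement tends to zero weakly.}
Near the interface use coordinates $(y,s,t)$, where $s=h$ and $y$ labels the gradient lines of $u$. These charts converge smoothly as $j\to\infty$. For small $\delta>0$ put $f(y,t)=\int_{-\delta}^\delta v\dd s$. Expanding both sides verifies the identity
\begin{equation}\label{slice}
\sigma\int_{-\delta}^\delta|s||v|\dd s=\frac12f^2+\iint_{-\delta<s<s'<\delta}\psi(s)\big(\sigma-\psi(s')\big)\dd s\dd s' .
\end{equation}
Also $(\int|v|\dd s)^2\le C\int|s||v|\dd s$. By \eqref{Oa}, along a subsequence $f/\sqrt{a_j}\rightharpoonup\bar f$ in $L^2$, and $v/\sqrt{a_j}\to\bar f\,\delta_{\{s=0\}}$. The function $\bar f$ is independent of $\delta$ and of the chart. By Step 1, it solves $\mathcal L\bar f=0$ on the limiting interface.

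The volume element is $p^{-1}\dd s\dd\mathcal H^{d-1}$. So \eqref{slice} and $\|\bm\|_\tau<\infty$ bound the mean of $\bar f^2$ over the interface in a cell centred on it by $CR^{5-\theta}$. Interior parabolic estimates give
\[
|\bar f|\le CR^{(5-\theta)/2}.
\]
On a cylinder, $\bar f\to0$ uniformly as $t\to-\infty$, so $\bar f=0$ by the maximum principle. On a translator, $\bar f$ is bounded and tends to zero as $H\to0$. Suppose $\bar f\not\equiv0$. By Lemma~\ref{lem:geo}(iii), we may apply symmetries of the translator and pass to a limit in which $|\bar f|$ attains a positive maximum. The strong maximum principle makes this limit constant at earlier times, which contradicts the decay. Thus $\bar f=0$.

\smallskip\noindent\emph{Step 3. The displacement tends to zero strongly.}
Let $\hat\eta=\int_{-\delta}^\delta(\eta+|w_0|^2)\dd s$. Since $e=\eta+p\,\p_s\psi$, we have $\int e\dd s\le C(1+\hat\eta)$. In our coordinates $|\nabla_{y,t}\psi|\le C|G|(|w|+|w_0|)$. Hence
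\[
|\nabla_{y,t}f|\le C(\hat\eta^{1/2}+\hat\eta),\qquad |f|\le C .
\]
Integrating along segments gives $\|f(\cdot+V)-f\|_{L^2}^2\le C|V|a_j$ for small shifts $V$. By the Riesz--Kolmogorov theorem, $f/\sqrt{a_j}\to0$ strongly in $L^2$.

For $s<s'$ we have $\psi(s)\le\psi(s')+C\hat\eta$, because $-p\,\p_s\psi\le\eta$. By \eqref{comp},
\[
\psi(s)\big(\sigma-\psi(s')\big)\le C\ee\min\{e(s),e(s')\}+C\hat\eta .
\]
The double integral in \eqref{slice} is therefore at most $C\ee\int|s|e\dd s+C\delta^2\hat\eta$. Its integral in $(y,t)$ is at most $C\ee\sqrt{a_j}+C\delta^2a_j$, and $\ee\sqrt{a_j}=o(a_j)$. On $\{|h|\ge\delta\}$ we use \eqref{away}. Letting $j\to\infty$ and then $\delta\to0$ proves $\iint|hv|=o(a_j)$.

\smallskip\noindent\emph{Step 4. Conclusion when $a=0$.}
If a smooth vector field $V$ vanishes to second order on $\{h=0\}$, then $V\cdot\nabla\psi=V\cdot\nabla v$ is $o(a_j)$ in distributions, by Step 3. This gives $\bar\eta=\bm$ and $h^2e/a_j\rightharpoonup h^2\bm$.

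Apply \eqref{Tnn} with $\beta(0)=0$, $0\le\beta'\le1$, $\beta'=1$ near $0$, and $\spt\beta'\subset[-\delta,\delta]$. Since $\beta(h)^2e/a_j\rightharpoonup\beta(h)^2\bm$, we get $|\langle\bar\sT,\beta'(h)\zeta\rangle|\le C\delta$. On the support of $1-\beta'(h)$ we use $|\sT(\nu,\nu)|\le e$. Letting $\delta\to0$ gives $|\bar\sT|\le\bm$.

\smallskip\noindent\emph{Step 5. The case $0<a<\infty$.}
Now $e_j$ is locally bounded in $L^\infty_tL^1_x$, and $q_0$ in $L^2$. So $\psi_j$ is bounded in $BV_{\rm loc}$, and by \eqref{comp} its limit $\psi$ takes only the values $0$ and $\sigma$. Let $e_t\dd t$ and $\sT_t\dd t$ be the limits of $e_j$ and $\sT_j$. Since $\div\sT_j=-q_0\cdot q$ is bounded in $L^2_tL^1_x$, the distribution $\div\sT_t$ is a Radon measure for almost every $t$.

Fix such a $t$. Let $J$ be the jump set of $\psi(\cdot,t)$, so that $\nabla\psi=\sigma\,\mathbf n\,\mathcal H^{d-1}\llcorner J$. Let $e^J$ and $\sT^J$ be the densities of $e_t$ and $\sT_t$ with respect to $\mathcal H^{d-1}\llcorner J$. Then $e^J\ge\sigma$. At almost every $x\in J$, the blow-up of $\sT_t$ is the constant $\sT^J(x)$ times the area measure of the tangent plane. It is divergence free, because $|\div\sT_t|(B_r(x))=O(r^{d-1})$. Hence $\sT^J\mathbf n=0$, and
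\[
\sT^J(\nu,\nu)\le e^J\big(1-(\nu\cdot\mathbf n)^2\big)\le2e^J(1-|\nu\cdot\mathbf n|)\le2(e^J-\sigma\,\nu\cdot\mathbf n).
\]
For the singular parts, $a\bar\eta_t=e_t$ and $\sT_t(\nu,\nu)\le e_t$. This proves (ii).
\end{proof}

\section{A Liouville theorem and the uniform estimate}

\begin{theorem}\label{thm:liouville}
Every blow-up limit is zero.
\end{theorem}

On cylinders and ovals we normalize $\max u=0$. We write $u=u(y)$, where $y\in\R^{d-l}$ is the variable orthogonal to the lines and the maximum is attained at $y=0$. The compact factor shrinks to a round point, so $-u$ is comparable to $|y|^2$ near $y=0$. Put $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{lemma}[Forward uniqueness]\label{lem:forward}
A blow-up limit on a cylinder or an oval which vanishes for all sufficiently negative times is zero.
\end{lemma}

\begin{proof}
On compact intervals of negative times, $R$ is bounded below. So \eqref{crude} with $\phi=e^{-\langle x\rangle}$ and Gronwall's lemma give $\bm=0$ for $t<0$.

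Suppose $\tau>0$. By \eqref{crude}, $e_j(\cdot,0)/a_j\to0$ in $L^1_{\rm loc}(\{y\ne0\})$. For $t>0$, a subsequence of $e_j/a_j$ converges to a measure $\bar e\le CR^4h^{-2}\bm$. Fix $\alpha\in(\theta-3,3)$, and for $t\ge0$ put
\[
r^2=|y|^2+\delta t,\qquad \omega=|y|^2/r^2\le1,\qquad Y=-3y/r^2 .
\]
We use \eqref{id} with $\xi=0$, so that $\mu=e$, $w=q$, $\sS=\sT$ and $\mathcal R=0$. Let $q_r$ be the component of $q$ along $y/|y|$. For $\phi=r^\alpha$, by \eqref{young} and $|q|^2\le2e$, the integrand in \eqref{id} is at most $r^{\alpha-2}$ times
\[
\Big(\frac{\alpha\delta}2-3\alpha\omega-3(d-l)+6\omega+6\Big)e+\omega\Big(\frac{(3+\alpha)^2}4-6\Big)|q_r|^2 .
\]
Since $d-l\ge3$ and $\alpha>2$, this is at most
\[
\Big(\frac{\alpha\delta}2-3+\frac{\alpha^2-3}2\,\omega\Big)e\le\frac{\alpha\delta+\alpha^2-9}2\,e\le-c_0e
\]
with $c_0>0$, provided $\delta$ is small.

Now take $\phi=r^\alpha\zeta(r/\rho)^2e^{-\langle x\rangle-\Lambda t}$, where $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. The factor $e^{-\langle x\rangle}$ costs at most $C(1+1/r)\phi e$, which is absorbed for large $\Lambda$. The cut-off costs $C\rho^{\alpha-2}e^{-\langle x\rangle}e$ on $\{\rho\le r\le2\rho\}$. There $R^2$ and $|h|$ are comparable to $\rho^2$. In the limit $j\to\infty$, the total cost is therefore at most
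\[
C\rho^{\alpha-2}\rho^{-l}\rho^{d+2-\theta}\le C\rho^{\alpha+3-\theta}.
\]
Letting $\rho\to0$ gives $\bar e=0$ for $t>0$.

It follows that $\nabla\psi_j/a_j\to0$ there. So $\bm_t=c(t)|h|R^{-3}\dd x$ for almost every $t>0$. As $|y|\to\infty$ we have $R\to\infty$ and $|h|\ge t$. Since $\theta>3$, \eqref{local} forces $c(t)=0$.
\end{proof}

Suppose that $\bm\ne0$ lives on a cylinder or an oval. By Lemma~\ref{lem:forward}, $c_i=\|\bm\|_{-i}>0$ for all large $i$. Choose $X_i=(x_i,t_i)$ with $t_i\le-i$ at which half of this supremum is attained. Rescale at $X_i$ by $R_i=R(X_i)$ and divide by $c_iR_i^{1-\theta}$. The resulting measures have norm at most $1$ on $\{t<0\}$ and mass at least $1/2$ in $P(0)$. By \eqref{local}, this mass cannot concentrate at $t=0$. We obtain a nonzero blow-up limit with amplitude $\lim ac_iR_i^{1-\theta}$, which we call a \emph{backward limit} of $\bm$.

\begin{lemma}[Cylinders]\label{lem:cyl}
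Every blow-up limit on a cylinder is zero.
\end{lemma}

\begin{proof}
Here $u=-|y|^2/2k$, and $R^2$ is comparable to $|y|^2+|t|$. If $\bm\neq0$ and $a<\infty$, a backward limit lives on a cylinder and has amplitude $0$. So we may assume $a\in\{0,\infty\}$. By Lemma~\ref{lem:forward}, we may also assume $\tau\le0$.

Let $Y=x/2t$, so that $Y\cdot\nabla u=1+h/t$. We apply \eqref{id} with the cut-off field $\xi_j$ and
\[
Y_j=Y+\big(1+h_j/t-Y\cdot\nabla u_j\big)\,\xi_j/p_j .
\]
Then $Y_j\to Y$ smoothly, and $D_th_j=0$ on $\{h_j=0\}$. As in Proposition~\ref{prop:local}, $b_j=0$ and $L_j$ is normal on this set. On the cylinder, $\xi$ is invariant under parabolic dilations, so $D_t\xi=0$ and $L=\xi/2t$. Consequently, on compact sets,
\[
|b_j|+|D_tb_j|\le C|h_j|,\qquad L_j=\gamma_j\xi_j+o(|h_j|),\qquad D_t|\xi_j|^2=o(h_j^2),
\]
with $\gamma_j\to1/2t$ smoothly. The term $b_jG\cdot z=b_jD_tv_j$ contributes $o(a_j)$, by integration by parts and Proposition~\ref{prop:stress}(i). Also $G\cdot w_\xi$ is $O(a_j)$ in the dual of $C^1_c$. Thus, up to $o(a_j)$, the terms $\nabla Y_j:\sS+\mathcal R$ reduce to
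\[
\frac1{2t}\big(\tr\sS-G\cdot w_\xi\big)=\frac1{2t}\big((d-1)\mu+e-|q|^2\big),
\]
where we used \eqref{TS}.

We have $e-|q|^2\ge\sT(\nu,\nu)-2\eta$ where $p>0$, and $e-|q|^2\ge-e$ everywhere. By Proposition~\ref{prop:stress}(i), the last bracket divided by $a_j$ has limit at least $(d-4)\bm$. Since $t<0$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\int\phi\dd\bm_t\le\int\Big(D_t\phi+\frac{d-4}{2t}\phi+\frac{|\phi Y-\nabla\phi|^2}{2\phi}\Big)\dd\bm_t .
\]
The right side vanishes for $\phi=|t|^{(4-d)/2}e^{|x|^2/4t}$. For this weight, \eqref{local} gives $\int\phi\dd\bm_t\le C|t|^{(4-\theta)/2}$, which tends to zero as $t\to-\infty$. Hence $\bm=0$.
\end{proof}

\begin{lemma}[Translators]\label{lem:trans}
Assume that all blow-up limits on models with more than $l$ lines are zero. Then so are all blow-up limits on translators with $l$ lines.
\end{lemma}

\begin{proof}
Normalize $u=x_d-f(x')$, with the unit vector $\mathbf e_d$ orthogonal to the lines, and put $s=x_d-t$. Then $H=\nu\cdot\mathbf e_d\le1$ and $R^2=H^{-2}+|s-f|$. By Lemma~\ref{lem:geo}(iii), $R\to\infty$ uniformly as $s\to+\infty$.

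\smallskip\noindent\emph{Step 1. Exponential decay ahead of the tip.}
Let $W_i=e^{\omega_i(s)}$, where $0\le\omega_i'\le1$, $\omega_i=0$ on $(-\infty,-1]$, $\omega_i'=1$ on $[0,i]$, and $\omega_i'=0$ on $[i+1,\infty)$. Then \eqref{local} holds with $D=\omega_i'/8$. We claim that $c_i=\|W_i\bm\|_\tau$ is bounded.

Otherwise $c_i\to\infty$ along a subsequence. Choose $X_i$ attaining half of the supremum. The function $s$ is unbounded above on the cells $P(X_i)$, so $R_i=R(X_i)\to\infty$. Rescale and normalize $W_i\bm$ at $X_i$ as for backward limits. This gives a nonzero measure $\tilde m=\tilde m_t\dd t$ of finite norm on $\{t<0\}$.

The region $\{s\le0\}$ contributes nothing to $\tilde m$, because $c_i\to\infty$. The region $\{0\le s\le i\}$ contributes $O(R_i^{-2})$ on compact sets, by the $D$ term in \eqref{local}. In the rescaled variables, $(s-i)/R_i^2$ subconverges locally uniformly to $t_0-t$ for some $t_0\in[-\infty,\infty]$. So $\tilde m$ is carried by $\{t<t_0\}$. On compact subsets of this set, $W_i$ is eventually constant. Hence $\tilde m$ is a nonzero blow-up limit on $\{t<\min(t_0,0)\}$. Its model has $\mathbf e_d$ as an additional line, since the rescaled arrival times have derivative $1/R_i$ in that direction. This contradicts the assumption.

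Thus $\|e^{\max(s,0)}\bm\|_\tau<\infty$. For $\beta\in(0,1)$ and $\delta>0$ it follows that
\[
I(t)=\int e^{\beta s-\delta\langle x'\rangle}\dd\bar\eta_t
\]
is essentially bounded on $(-\infty,\tau)$.

\smallskip\noindent\emph{Step 2. A strict gain.}
Let $\beta\in(1/2,1)$. We apply \eqref{id} with $\xi=\nu_j$ and
\[
Y_j=\beta\mathbf e_d+(1-\beta\,\p_du_j)H_j\nu_j\ \longrightarrow\ Y=\beta\mathbf e_d+(1-\beta)H\nu .
\]
Since $Y_j\cdot\nabla u_j=1$ identically, we have $b_j=0$ and $L_j=\gamma_j\nu_j$, where $\gamma_j=\nu_j\cdot\p_{\nu_j}Y_j$. By \eqref{TS},
\[
\nabla Y_j:\sS+\mathcal R=(\nabla Y_j-\gamma_j\,\nu_j\otimes\nu_j):\sS+\gamma_j\,\sT(\nu_j,\nu_j).
\]
The symmetric part of $\nabla(H\nu)=\nabla(\nabla u/p^2)$ is $-H\,\II+(\p_\nu H)\,\nu\otimes\nu$. Let $\mathbf e_d^\top=\mathbf e_d-H\nu$. From $\nabla^2u\,\mathbf e_d=0$ we get $\p_\nu H=\II(\mathbf e_d^\top,\mathbf e_d^\top)/H$. Together with Lemma~\ref{lem:geo}(i), this gives
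\begin{equation}\label{dH}
0\le\p_\nu H\le\min\{\kappa(1-H^2),\,CH^2\}.
\end{equation}
For $\phi=e^{\beta s}$, and with $w^\top$ the tangential part of $w$, the limiting coefficients satisfy
\begin{align*}
D_t\log\phi&=-\beta(1-\beta)(1-H^2),\\
(\nabla Y-\gamma\,\nu\otimes\nu):\sS&\le(1-\beta)H^2\big(-\eta+\kappa|w^\top|^2\big),\\
\tfrac14|w_{Y-\nabla\log\phi}|^2&\le\tfrac18(1-\beta)H^2|w_\nu|^2 .
\end{align*}
Since $\gamma=(1-\beta)\p_\nu H\ge0$, Proposition~\ref{prop:stress} gives $\gamma\bar\sT\le2\gamma\bar\eta$ for every amplitude. Using $|w|^2\le2\eta$, the normalized integrand in \eqref{id} is therefore bounded in the limit by $(1-\beta)\Lambda\phi\,\bar\eta$, where
\[
\Lambda=-\beta(1-H^2)-H^2+2H^2\max\{\kappa,\tfrac18\}+2\p_\nu H .
\]
By \eqref{dH}, there is $H_0>0$, independent of $\beta$, such that $\Lambda\le-1/4$ on $\{H\le H_0\}$. On $\{H\ge H_0\}$, Lemma~\ref{lem:geo}(iii) gives $\kappa\le\kappa_1$ for some $\kappa_1\in[1/4,1/2)$. There \eqref{dH} yields $\Lambda\le2\kappa_1-\beta$.

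Fix $\beta\in(2\kappa_1,1)$. The field $Y$ is bounded, so the factor $e^{-\delta\langle x'\rangle}$ changes the rate by $O(\delta)$. For small $\delta$ we get $I'\le-c_0I$ with $c_0>0$. Since $I$ is bounded as $t\to-\infty$, it vanishes. Thus $\bar\eta=0$.

\smallskip\noindent\emph{Step 3. Conclusion.}
If $a\in\{0,\infty\}$, then $\bm=\bar\eta=0$. Otherwise the limit $\psi$ satisfies $|\nabla\psi|=\nu\cdot\nabla\psi$. For almost every $t$ it is then a nondecreasing function of $u$, so $\psi(\cdot,t)=\sigma\mathbf 1_{\{u>t'\}}$ for some $t'\in[-\infty,\infty]$. Suppose $t'\ne t$. Then $|hv|/R^3$ has mass at least $c'R^{d-5}$ on the balls $B_{cR}(x)$ with $u(x)=t$ and $R$ large, for some $c'>0$. This contradicts \eqref{local}, since $\theta>5$. Hence $\psi=\sigma\chi$, and again $\bm=\bar\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
We use downward induction on the number $l\le d-3$ of lines. By Lemmas~\ref{lem:cyl} and~\ref{lem:trans}, only ovals remain. Suppose that $\bm\neq0$ lives on an oval with $l$ lines, and take a backward limit. Its model $u'$ has at least $l$ lines. By the cases already settled, $u'$ is an oval with exactly $l$ lines.

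Modulo these lines, $u'$ has compact superlevel sets. The superlevel sets of $u$ are convex, so the rescaled functions attain their maxima at bounded points and with bounded values. This means that $|y_i|\le CR_i$ and $|t_i|\le CR_i^2$. Thus $R_i\to\infty$, and $u'$ is a translate of the tangent flow of $u$ at $-\infty$. That flow is a cylinder, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Near $\cS$, interior estimates give $|\nabla U_\ee|\le C/\ee$, and so
\begin{equation}\label{trivial}
m\le C(\ee^{-1}+R^{-1}).
\end{equation}
In particular $\|m\|_T<\infty$. We claim that there is $\Lambda$ such that $\|e^{-\Lambda t}m\|_T\le\Lambda(E_\ee+\ee^2)$ for all solutions. If not, there are solutions with parameters $\ee_j$ and initial modulated energies $E_j$ such that
\[
c_j=\|e^{-jt}m_j\|_T>j(E_j+\ee_j^2).
\]
Choose $X_j=(x_j,t_j)$ attaining half of the supremum, and put $R_j=R(X_j)$. Inequality \eqref{local} with $W=e^{-jt}$ and $D=j$ gives $jR_j^2c_j\le C(c_j+E_j)$. Hence $jR_j^2\le C$, and $X_j$ approaches $\cS$. By \eqref{trivial}, $j\ee_j^2\le CR_j^\theta(\ee_j^{-1}+R_j^{-1})$, which forces $\ee_j/R_j\to0$.

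Rescale at $X_j$ by $R_j$, and put $a_j=c_je^{jt_j}R_j^{1-\theta}$. Then $(\ee_j/R_j)^2/a_j\le R_j^{\theta-3}/j\to0$. After division by $a_j$, the rescaled densities have norm at most $1$ on $\{t<0\}$. Their mass in $P(0)$ is bounded below, because $jR_j^2\le C$, and it cannot concentrate at $t=0$. We have produced a nonzero blow-up limit, contrary to Theorem~\ref{thm:liouville}. This proves the claim.

Write $\mathcal E=E_\ee+\ee^2$. The claim and \eqref{local} give \eqref{main}, and also
\begin{equation}\label{diss}
\iint_{P(X)}|z|^2\le CR(X)^{d-\theta}\mathcal E .
\end{equation}
To prove \eqref{L1}, split a ball $B_{cR}(x)$ along $|h|=\delta R^2$. This gives
\[
\int_{B_{cR}(x)}|v|\le C\delta R^d+C\delta^{-1}R^{d+1-\theta}\mathcal E .
\]
The best choice of $\delta$ yields the bound $CR^{d+(1-\theta)/2}\mathcal E^{1/2}$. By Lemma~\ref{lem:geo}(ii), the region $\{r\le R\le2r\}$ thus contributes at most $Cr^{3-\theta/2}\mathcal E^{1/2}$ at each time. Since $\theta<6$, the sum over dyadic $r$ converges.
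\end{proof}

\section{Harmonic-map heat flow and transmission identities}

We now assume $E_\ee\le C_0\ee$ and prove Theorem~\ref{thm:limit}, leaving assertion (2) to the next section.

\smallskip\noindent\emph{Step 1. Compactness.}
By \eqref{main} and \eqref{diss}, every compact set $K$ disjoint from $\cS$ satisfies
\begin{equation}\label{unif}
\sup_t\int_{K_t}\frac{m}\ee+\iint_K|\p_tU_\ee+B\cdot\nabla U_\ee|^2\le C_K .
\end{equation}
With \eqref{height}, this gives \eqref{bulk} on compact subsets of $\Omega^\pm$, up to $t=0$ and $\p\Omega$. So a subsequence converges weakly in $H^1_{\rm loc}$ and almost everywhere to maps $U_\pm$, which attain the data. We have $F(U_\pm)=0$, and \eqref{L1} shows that $U_\pm\in N^\pm$.

By \eqref{away}, $\xi\cdot\nabla\psi_\ee/\ee\to0$ in distributions off $\Gamma$. Therefore
\[
\frac12\iint\zeta|\nabla U_\pm|^2\le\liminf_{\ee\to0}\iint\zeta\,\frac\mu\ee
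\]
for every test function $\zeta\ge0$ supported in the interior of $\Omega^\pm$. Together with \eqref{unif}, this gives the stated bounds up to $\Gamma\setminus\cS$.

\smallskip\noindent\emph{Step 2. The bulk equation.}
Put $\mathsf e=\frac12|\nabla U_\ee|^2+\ee^{-2}F(U_\ee)$. Then
\[
(\p_t-\Delta)\mathsf e+|\nabla^2U_\ee|^2+\ee^{-4}|DF|^2=-2\ee^{-2}\sum_iD^2F(\p_iU_\ee,\p_iU_\ee).
\]
Near the wells, (F1) gives $D^2F\ge-C|DF|$. Away from them, $\ee^{-2}\le C\mathsf e$. In both cases,
\begin{equation}\label{bochner}
(\p_t-\Delta)\mathsf e+|\nabla^2U_\ee|^2+\tfrac12\ee^{-4}|DF|^2\le C\mathsf e^2 .
\end{equation}
The small-energy regularity theorem of Chen and Struwe \cite{CS} (see also \cite[Chapter~7]{LW}) uses only \eqref{bochner} and the monotonicity formula, which holds for every $F\ge0$. Combined with \eqref{bulk}, it gives a relatively closed set $Z\subset\Omega^\pm$, of locally finite $d$-dimensional parabolic Hausdorff measure, off which $\mathsf e$ is locally bounded along a subsequence.

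Off $Z$, \eqref{bochner} bounds $\ee^{-2}DF(U_\ee)$ in $L^2_{\rm loc}$. Near $N^\pm$, the component of $DF$ tangent to $N^\pm$ at the nearest point is $O(|DF|^2)$. Hence $\p_tU_\pm-\Delta U_\pm$ is normal to $N^\pm$ off $Z$, which is the harmonic-map heat flow. The cut-off argument of \cite{CS}, which does not involve the potential, removes $Z$. This proves (1).

\smallskip\noindent\emph{Step 3. Transmission.}
We follow the commutator argument of \cite{Wang}. The currents $J_0=\p_tU_\ee\cdot\sX U_\ee$ and $J_i=\p_iU_\ee\cdot\sX U_\ee$ satisfy $J_0=\sum_i\p_iJ_i$. Choose $g\perp\sX U_\ee$ in Lemma~\ref{lem:chain}; this does not affect $m$ or $z$. Then
\[
J_i=\ee^{-1/2}\,w_i\cdot\sX U_\ee,\qquad J_0=\ee^{-1/2}(z-w_B)\cdot\sX U_\ee .
\]
By \eqref{main} and \eqref{diss},
\[
\iint_{P(X)}\Big(\sum_i|J_i|^2+R^2|J_0|^2\Big)\le CR(X)^{d+2-\theta}.
\]
By Lemma~\ref{lem:geo}(ii), the space-time region $\{r\le R\le2r\}$ is covered by $Cr^{5/2-d}$ cells. The $L^1$ norms of the currents on it are thus at most $Cr^{(7-\theta)/2}$. So the currents are equi-integrable on $\Omega\times(0,T)$ and subconverge weakly in $L^1$. Step 1 identifies their limits off the null set $\Gamma$. Passing to the limit in $J_0=\sum_i\p_iJ_i$ proves (3).

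\section{Minimal-pair condition}

Near a regular point of $\Gamma$, consider the unit-speed integral curves of $\nu$, parametrized by $s\in[-\delta_0,\delta_0]$ with $s=0$ on $\Gamma$. Let $\gamma_\ee(s)$ be the restriction of $U_\ee$ to such a curve, and put
\[
\eta_\ee=\tfrac\ee2|\gamma_\ee'|^2+\ee^{-1}F(\gamma_\ee)-(\Psi\circ\gamma_\ee)'\in[0,2\mu].
\]
By \eqref{unif}, Fubini's theorem and Fatou's lemma, for almost every curve there is a subsequence with
\[
\int\big(\eta_\ee+\ee s^2|\gamma_\ee'|^2\big)\dd s\le C\ee .
\]
We may also assume that $\gamma_\ee\to U_\pm$ locally uniformly on $\{\pm s>0\}$, and that $U_\pm$ tends to its trace $p_\pm$ as $s\to0^\pm$.

Choose $s_\ee\to0$ with $\Psi(\gamma_\ee(s_\ee))=\sigma/2$. The curves $r\mapsto\gamma_\ee(s_\ee+\ee r)$ have action at most $\sigma+C\ee$, so they subconverge locally uniformly to a curve $\gamma$. Lower semicontinuity and \eqref{comp} give
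\[
(\Psi\circ\gamma)'=\tfrac12|\gamma'|^2+F(\gamma)\ge c\,\Psi(\gamma)\big(\sigma-\Psi(\gamma)\big).
\]
Hence $\Psi\circ\gamma$ increases from $0$ to $\sigma$, and $\gamma$ has action $\sigma$. It remains to identify its ends.

By \eqref{comp}, $\Theta=\arcsin\sqrt{\Psi/\sigma}$ is locally Lipschitz. We claim that
\begin{equation}\label{length}
|\gamma_\ee'|\le C(\Theta\circ\gamma_\ee)'+C'\sqrt{\eta_\ee/\ee}\qquad\text{almost everywhere.}
\end{equation}
Where $\eta_\ee<\frac\ee4|\gamma_\ee'|^2$, we have $(\Psi\circ\gamma_\ee)'>\frac\ee4|\gamma_\ee'|^2+F/\ee\ge|\gamma_\ee'|\sqrt F$. There $(\Theta\circ\gamma_\ee)'\ge c|\gamma_\ee'|$ by \eqref{comp}. Elsewhere, $|\gamma_\ee'|$ and $|(\Theta\circ\gamma_\ee)'|$ are both $O(\sqrt{\eta_\ee/\ee})$. This proves \eqref{length}.

Integrate \eqref{length} from $s_\ee+\ee r$ to $\delta$ and let $\ee\to0$. We obtain
\[
|U_+(\delta)-\gamma(r)|\le C\big(\tfrac\pi2-\Theta(\gamma(r))\big)+C\sqrt\delta .
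\]
Letting $\delta\to0$ and $r\to\infty$ gives $\gamma(+\infty)=p_+$. In the same way $\gamma(-\infty)=p_-$. So $(p_+,p_-)$ is a minimal pair, and Theorem~\ref{thm:limit} is proved. \qed

\section{Failure of the energy bound for \texorpdfstring{$k=1$}{k=1}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\Omega=B_3$, let $\Sigma$ be the unit sphere of $\R^{d-1}\times\{0\}$, and let $\Omega_0^+$ be a thin tube around $\Sigma$. Its boundary is mean convex. The flow therefore stays in the tube, has a continuous arrival time $u$, and has only cylindrical singularities \cite{Whi1,Whi2,HK}. By rotational symmetry every tangent flow splits off $\R^{d-2}$, so $k=1$.

Choose a smooth map $(\zeta_1,\zeta_2):\overline\Omega\setminus\Sigma\to\Sp^1$ which is constant near $\p\Omega$ and has degree one on the meridians of the tube. Define
\[
\A_-=\begin{pmatrix}\zeta_1&\zeta_2\\ \zeta_2&-\zeta_1\end{pmatrix}\oplus\mathbf I_{n-2},\qquad
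U_{\ee,0}=s_\ee\mathbf I+(1-s_\ee)\A_- .
\]
Here $s_\ee=(1+e^{-\sqrt2\rho/\ee})^{-1}$ near $\Gamma_0$, where $\rho$ is the signed distance to $\Gamma_0$, positive in the tube. It is cut off to $0$ and $1$ outside a fixed thin neighbourhood of $\Gamma_0$. Since $\A_-$ is a reflection, this profile is a minimal connection at each point \cite{FLWZ}, and $\Psi$ along it depends only on $s_\ee$. The leading terms in \eqref{m} therefore cancel. As $\xi\cdot\nabla\rho=1-O(\rho^2)$, we get $E_\ee\le C_0\ee$. By uniqueness, the solution remains the direct sum of a $2\times2$ block and $\mathbf I_{n-2}$.

Suppose that \eqref{bulk} holds along a sequence. A subsequence then converges to an orthogonal-matrix-valued map of class $H^1_{\rm loc}$ on $\Omega^-\cap\{t<T\}$, with initial trace $\A_-$. Extend it by $\A_-$ to negative times. We obtain an $H^1_{\rm loc}$ map on the open set
\[
\mathcal O=\{(x,t):x\in\Omega,\ \tilde u(x)<t<T\},
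\]
where $\tilde u=u$ on $\overline{\Omega_0^+}$ and $\tilde u=-1$ elsewhere. Since $T>\max u$, the set $\mathcal O$ is contractible.

The determinant of this map is an $H^1_{\rm loc}$ function with values $\pm1$, so it equals $-1$. The upper block is thus a reflection, and it defines a map $\zeta\in H^1_{\rm loc}(\mathcal O;\Sp^1)$ extending $(\zeta_1,\zeta_2)$. The form $\zeta_1\,\mathrm d\zeta_2-\zeta_2\,\mathrm d\zeta_1$ is closed in distributions, because $\mathrm d\zeta$ has rank at most one. It is therefore exact on $\mathcal O$. But for $t<0$ it is smooth and has integral $2\pi$ around a meridian. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} L.~Ambrosio and H.~M.~Soner, \emph{A measure-theoretic approach to higher codimension mean curvature flows}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 25 (1997).
\bibitem{BL1} R.~H.~Bamler and Y.~Lai, \emph{The PDE-ODI principle and cylindrical mean curvature flows}, arXiv:2512.25050.
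\bibitem{BL2} R.~H.~Bamler and Y.~Lai, \emph{Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture}, arXiv:2512.24524.
\bibitem{Be} F.~Bethuel, \emph{Asymptotics for 2-dimensional vectorial Allen--Cahn systems}, Acta Math. 234 (2025).
\bibitem{CS} Y.~Chen and M.~Struwe, \emph{Existence and partial regularity results for the heat flow for harmonic maps}, Math. Z. 201 (1989).
\bibitem{CM1} T.~H.~Colding and W.~P.~Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. 175 (2012).
\bibitem{CM2} T.~H.~Colding and W.~P.~Minicozzi II, \emph{Differentiability of the arrival time}, Comm. Pure Appl. Math. 69 (2016).
\bibitem{DFWW} Z.~Dai, H.~Fu, H.~Wang and W.~Wang, \emph{Asymptotics for two-dimensional parabolic vectorial Allen--Cahn systems}, arXiv:2609.27596.
\bibitem{DW} H.~Dong and W.~Wang, \emph{Asymptotic limit of a vector-valued Allen--Cahn equation for phase transition dynamics}, arXiv:2508.18754.
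\bibitem{ESS} L.~C.~Evans, H.~M.~Soner and P.~E.~Souganidis, \emph{Phase transitions and generalized motion by mean curvature}, Comm. Pure Appl. Math. 45 (1992).
\bibitem{FLWZ} M.~Fei, F.~Lin, W.~Wang and Z.~Zhang, \emph{Matrix-valued Allen--Cahn equation and the Keller--Rubinstein--Sternberg problem}, Invent. Math. 233 (2023).
\bibitem{FM} P.~C.~Fife and J.~B.~McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal. 65 (1977).
\bibitem{FHMM} J.~Fischer, S.~Hensel, A.~Marveggio and M.~Moser, \emph{Stability of multiphase mean curvature flow beyond circular topology changes}, arXiv:2404.02884.
\bibitem{FLS} J.~Fischer, T.~Laux and T.~M.~Simon, \emph{Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies}, SIAM J. Math. Anal. 52 (2020).
\bibitem{Ham} R.~S.~Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).
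\bibitem{HK} R.~Haslhofer and B.~Kleiner, \emph{Mean curvature flow of mean convex hypersurfaces}, Comm. Pure Appl. Math. 70 (2017).
\bibitem{Hui} G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990).
\bibitem{Ilm} T.~Ilmanen, \emph{Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature}, J. Differential Geom. 38 (1993).
\bibitem{LL} T.~Laux and Y.~Liu, \emph{Nematic--isotropic phase transition in liquid crystals: a variational derivation of effective geometric motions}, Arch. Ration. Mech. Anal. 241 (2021).
\bibitem{LS} T.~Laux and T.~M.~Simon, \emph{Convergence of the Allen--Cahn equation to multiphase mean curvature flow}, Comm. Pure Appl. Math. 71 (2018).
\bibitem{LT} T.~Laux and K.~Takasao, \emph{Convergence of a vector-valued Allen--Cahn system to Brakke's multiphase mean curvature flow}, arXiv:2608.26842.
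\bibitem{LPW} F.~Lin, X.-B.~Pan and C.~Wang, \emph{Phase transition for potentials of high-dimensional wells}, Comm. Pure Appl. Math. 65 (2012).
\bibitem{LW} F.~Lin and C.~Wang, \emph{The analysis of harmonic maps and their heat flows}, World Scientific, 2008.
\bibitem{Liu} Y.~Liu, \emph{Phase transition of parabolic Ginzburg--Landau equation with potentials of high-dimensional wells}, arXiv:2207.12912.
\bibitem{RSK1} J.~Rubinstein, P.~Sternberg and J.~B.~Keller, \emph{Fast reaction, slow diffusion, and curve shortening}, SIAM J. Appl. Math. 49 (1989).
\bibitem{RSK2} J.~Rubinstein, P.~Sternberg and J.~B.~Keller, \emph{Reaction-diffusion processes and evolution to harmonic maps}, SIAM J. Appl. Math. 49 (1989).
\bibitem{Sim} L.~Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).
\bibitem{Wang} X.~Wang, \emph{The sharp-interface limit of the matrix-valued Allen--Cahn equation}, arXiv:2602.11485.
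\bibitem{Wang2} X.~Wang, \emph{Short-time existence and uniqueness for two-phase harmonic map heat flow with a prescribed moving interface}, arXiv:2610.07736.
\bibitem{Whi1} B.~White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 16 (2003).
\bibitem{Whi2} B.~White, \emph{Subsequent singularities in mean-convex mean curvature flow}, Calc. Var. Partial Differential Equations 54 (2015).
\end{thebibliography}

\end{document}
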